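# Improved and Tight Bounds on the Approximability of Temporal Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In temporal bin packing, also known as Round-UFP with uniform capacities, every item has a size and a time interval. The items must be assigned to as few unit bins as possible so that no bin is overfull at any time. We prove three results.

i) There is a polynomial-time algorithm with absolute worst-case ratio 1.647. The best earlier ratios, due to Kar, Khan and Wiese (ESA 2022), were $2+\epsilon$ (asymptotic) and $2.5+\epsilon$ (absolute). Asymptotically, our bound also holds when each item needs a fixed contiguous part of its bin (Round-SAP).

ii) A packing of $n$ items into $1.499\,OPT+O(\log n)$ bins can be found in polynomial time.

iii) The absolute ratio $3/2$ is attained in quasi-polynomial time. No smaller ratio is possible in this time unless all of NP has quasi-polynomial algorithms.

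## 1 Introduction

A packing problem often becomes easier once its items are collected into containers of a common shape. Caprara [6] analyzed this approach for 2D bin packing, using the harmonic size classes of Lee and Lee [12]. Han, Iwama and Zhang [10] carried it over to 3D strip packing. They put items of one harmonic class into the parallel slips of a large *segment*, pack the segments as one-dimensional items, and compare the result with the optimum through dual feasible functions. This lowered the asymptotic ratio for their problem from $2+\epsilon$ to about $1.691$.

Temporal bin packing has been stuck at the same value $2+\epsilon$. Here an item occupies its bin only during a given time interval, as a virtual machine occupies a server, and it may never be moved. Kar, Khan and Wiese [11] describe two as a natural threshold, because it is the factor lost by giving separate bins to large and small items. To our knowledge, no smaller ratio was known, even asymptotically.

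**Our contribution.** We break this threshold with a temporal version of the segments of [10]. Our segments take up a whole bin and differ only in their time intervals. Packing them is therefore interval coloring, which can be solved exactly. Segments of different classes may follow one another in the same bin, so we pay for the peak of the total harmonic weight, instead of paying for the peak of each class separately.

Segments alone give about $1.691$. Letting a few bins mix two classes improves this to $1.6466$. What matters is that $1.6466<\sqrt e$, because a greedy first phase then brings the coefficient below $3/2$, at an additive cost of $O(\log n)$. For small optima we give an algorithm that uses $OPT+1$ bins and whose running time is exponential only in a polynomial of $OPT$. Together these show that $3/2$ is the best absolute ratio in quasi-polynomial time. We do not obtain $3/2$ in polynomial time for all instances.

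Several ingredients come from earlier work. Sending a fixed share of a class to mixed bins is the idea of Refined Harmonic [12]. The two-phase scheme is the Round and Approx method of Bansal, Caprara and Sviridenko [2], run with multiplicative weights in the manner of Young [15]. Lemma 5 is related to the boxing of Buchsbaum et al. [5], which also controls the load at each time, and to the rounding of load profiles in [3]. Its additional feature is that one family of containers serves every partition of the items.

**Previous results:** For Round-UFP with uniform capacities, Pal [14] obtained ratio 3. Kar, Khan and Wiese [11] improved this to $2.5+\epsilon$, and to $2+\epsilon$ asymptotically. They also showed that the asymptotic ratio $1+1/1398$ is NP-hard to achieve.

For Round-SAP with uniform capacities, the same paper gives absolute ratio 3, asymptotic ratio $2+\epsilon$, and the same hardness result.

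For the online problem with items arriving in time order, Coffman, Garey and Johnson [7] proved an asymptotic ratio of 2.788. Arbitrary arrival orders were studied in [1, 13]. Harmonic classes have also been used for the different objective of total bin usage time [4].

## 2 Problems and Notations

The input is a set $J$ of $n$ items. Item $j$ has a rational size $h_j\in(0,1]$ and an interval $I_j$ of consecutive *slots* in $\{1,\dots,N\}$. We may assume $N\le 2n$. The item is *alive* at the slots of $I_j$. For a set $X$ of items and a function $u$ of the size, write
$$
\ell_X(t)=\sum_{j\in X:\,t\in I_j}h_j,\qquad L(X)=\max_t\ell_X(t),\qquad u_X(t)=\sum_{j\in X:\,t\in I_j}u(h_j).
$$
We call $\ell_X(t)$ the *load* of $X$ at $t$.

In *Round-UFP* we partition $J$ into the fewest sets $X$, called bins, with $L(X)\le1$. In *Round-SAP* each item also receives a position $y_j\in[0,1-h_j]$, and the rectangles $I_j\times[y_j,y_j+h_j)$ in one bin must be disjoint. Capacities are uniform throughout the paper.

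We write $OPT$ for the optimum of Round-UFP. It is a lower bound on the optimum of Round-SAP. An algorithm has *absolute ratio* $\rho$ if it always uses at most $\rho$ times the optimal number of bins. It has *asymptotic ratio* at most $\rho$ if this holds up to an additive constant.

## 3 Basic tools

**Intervals.** A *track* is a family of pairwise disjoint intervals. The following facts are standard.

**Lemma 1.** *Each of the following can be done in polynomial time.*

*(a) Split a family of intervals into $r$ tracks, if no slot lies in more than $r$ of them.*

*(b) Given a rational $\alpha\in[0,1]$ and a family with $n(t)$ intervals at each slot $t$, select a subfamily with between $\lfloor\alpha n(t)\rfloor$ and $\lceil\alpha n(t)\rceil$ intervals at each $t$.*

*(c) Split a set $X$ with sizes at most $\tau$ into $X_1,\dots,X_r$ with $L(X_i)\le c_i$, if all $c_i\ge0$ and $\sum_i(c_i-\tau)\ge L(X)$.*

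*Proof.* For (a), assign the intervals greedily in order of their first slots.

For (b), the constraint matrix has consecutive ones in every column, so it is totally unimodular. Taking each interval with value $\alpha$ is feasible, and hence there is a 0/1 solution.

For (c), take the items in order of their first slots. The load of earlier items does not increase after the first slot of the current item, so it is enough to test that slot. If the item fitted nowhere, the load there would exceed $\sum_i(c_i-\tau)\ge L(X)$. □

**Two known algorithms.** Buchsbaum et al. [5] position any set $X$, in polynomial time, as disjoint rectangles within height $(1+O((h_{\max}/L(X))^{1/7}))L(X)$. Here $h_{\max}$ is the largest size. Since our sizes are at most 1, this gives the first lemma below. The second is the PTAS for unsplittable flow on a path.

**Lemma 2 [5].** *For fixed $\delta>0$, any set $X$ can be positioned as disjoint rectangles within height $(1+\delta)L(X)+O(1)$ in polynomial time.*

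**Lemma 3 [9].** *Fix $\epsilon>0$. Given items with nonnegative profits, one can find in polynomial time a subset $Y$ with $L(Y)\le1$ whose profit is at least $1-\epsilon$ times the maximum for such a subset.*

**Dual feasible functions.** A function $u:(0,1]\to[0,1]$ is *dual feasible* [8] if $\sum h_j\le1$ implies $\sum u(h_j)\le1$. Summing over the bins of an optimal packing gives
$$
u_J(t)\le OPT\quad\text{for every slot }t. \tag{1}
$$

**Harmonic weights.** Let $f(h)=1/\lfloor1/h\rfloor$. Then $f(h)\ge h$, and for every positive integer $i$,
$$
f(h)\le(1+1/i)\,h\quad\text{if }h\le1/i. \tag{2}
$$

**Covers and bundles.** The next lemma removes a thin layer from a set of items.

**Lemma 4.** *Let all sizes in $X$ be at most $\gamma$. In polynomial time one can find $S\subseteq X$ such that*

*(a) $L(S)\le4\gamma$;*

*(b) $\ell_S(t)\ge\gamma$ at every slot where an item of $X\setminus S$ is alive;*

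*(c) no interval of an item in $X\setminus S$ strictly contains the interval of an item in $S$.*

A *bundle* $Q$ consists of an interval $I_Q$, a capacity $a_Q$ and a set of items. The intervals of these items lie in $I_Q$, and their load never exceeds $a_Q$.

**Lemma 5.** *Let $D$ be a positive integer and $\gamma>0$. Suppose that $L(X)\le D\gamma$ and that all sizes in $X$ are at most $\gamma/D$. In time polynomial in $D$ and the input length, one can distribute $X$ among bundles with the following properties.*

*(a) Every slot lies in at most $600D^7$ of the intervals $I_Q$.*

*(b) For every partition $X=Y_1\cup\dots\cup Y_m$, there are numbers $a_{Q,r}\ge0$ with $\sum_r a_{Q,r}=a_Q$ and*
$$
\sum_{Q:\,t\in I_Q}a_{Q,r}\le\ell_{Y_r}(t)+7\gamma\qquad\text{for all }r\text{ and }t.
$$
*In particular, the total capacity at slot $t$ is at most $\ell_X(t)+7\gamma$.*

Both lemmas are proved in the appendix.

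## 4 New upper bounds for temporal bin packing

Our first algorithm is called Temporal Segment Packing (TSEG). Its output is feasible for Round-SAP, and hence for Round-UFP.

### 4.1 Algorithm TSEG

Fix the constants $\delta=10^{-4}$, $k=1+1/\delta$ and $D=7k/\delta$. Items larger than $1/3$ have the following types. The last row defines a weight $w$ for the analysis. For $h\le1/3$ we put $w(h)=f(h)$.

| type | $A_1$ | $A_2$ | $A_3$ | $B_1$ | $B_2$ | $B_3$ |
|---|---|---|---|---|---|---|
| size | $(\frac12,\frac58]$ | $(\frac58,\frac{21}{32}]$ | $(\frac{21}{32},1]$ | $(\frac13,\frac{11}{32}]$ | $(\frac{11}{32},\frac38]$ | $(\frac38,\frac12]$ |
| $w$ | 0.82 | 0.96 | 1 | 0.455 | 0.465 | 0.5 |

A *split bin* is divided, for all time, into a lower and an upper slip. Each slip holds one track of items. We use two kinds of split bins.

| kind | lower slip | receives | upper slip | receives |
|---|---|---|---|---|
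| 1 | $21/32$ | 4% of $A_1$ and 4% of $A_2$ | $11/32$ | 2% of $B_1$ |
| 2 | $5/8$ | 14% of $A_1$ | $3/8$ | 7% of $B_1$ and 7% of $B_2$ |

On an input set $X$, the algorithm works as follows.

1. Select disjoint sets of items for the four sorts of slips, with the shares in the table. At most two applications of Lemma 1(b) per type achieve these shares at every slot, up to $O(1)$ items. Divide the items of each sort of slip into the fewest tracks, and put the tracks into split bins.

2. Divide the remaining items into classes. For $i<k$, class $G_i$ has the sizes in $(\frac1{i+1},\frac1i]$. Class $G_k$ has the sizes at most $1/k$. Pack each class into segments by procedure SEG below.

3. Divide the intervals of all segments into the fewest tracks by Lemma 1(a), and use one bin per track.

Here a *segment* is an interval $I$ together with items positioned disjointly in $I\times[0,1]$.

**SEG:** The input is a class $G_i$.

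1. If $i<k$, round all sizes up to $1/i$. If $i=k$, keep the sizes. Call the result $G_i'$.

2. Apply Lemma 5 to $G_i'$ with $\gamma=L(G_i')/D+D$. Its assumptions hold because $D\gamma\ge L(G_i')$ and $\gamma/D\ge1$.

3. Turn each bundle $Q$ into segments with interval $I_Q$.
   - If $i<k$, divide its items into at most $ia_Q$ tracks. Each segment has $i$ slips of height $1/i$ and takes $i$ tracks.
   - If $i=k$, position its items by Lemma 2 and cut the vertical axis into bands of height $1-1/k$. The items whose bottoms lie in one band fit into one segment.

### 4.2 Analysis of the algorithm

We use three functions. Let $u^0=w/1.4661$. Let $u^1$ be 1 on $(\frac12,1]$ and 0 elsewhere. Let $u^2$ be $\frac12$ on $(\frac13,\frac12]$ and 0 elsewhere. Define
$$
M(X)=\max_{i\in\{0,1,2\}}\ \max_t\ u^i_X(t).
$$

**Theorem 1.** *TSEG runs in polynomial time and packs any set $X$ into at most $1.6466\,M(X)+O(1)$ bins. Moreover, $M(J)\le OPT$. Hence its asymptotic ratio is at most $1.6466$ for both Round-UFP and Round-SAP.*

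We first bound the number of segments at one slot, and then the weight of one bin.

**Lemma 6.** *Let $Z$ be the set of items that reach Step 2 of TSEG, and let $W=\max_t f_Z(t)$. Step 3 uses at most $(1+\delta)^3W+O(1)$ bins.*

*Proof.* A bundle $Q$ of class $i<k$ gives at most $\lceil a_Q\rceil$ segments. In class $k$, Lemma 2 gives height at most $(1+\delta)a_Q+O(1)$, and the bands have height $1/(1+\delta)$. In both cases there are at most $(1+\delta)^2a_Q+O(1)$ segments.

Fix a slot $t$. By Lemma 5, it meets $O(1)$ bundles of class $i$, of total capacity at most $\ell_{G_i'}(t)+7L(G_i')/D+7D$. We have $\sum_i\ell_{G_i'}(t)\le W$ and $L(G_i')\le W$. So the number of segments at $t$ is at most
$$
(1+\delta)^2\,(W+7kW/D)+O(1)=(1+\delta)^3W+O(1).
$$
Now apply Lemma 1(a). □

**Lemma 7.** *The functions $u^0,u^1,u^2$ are dual feasible.*

*Proof.* This is clear for $u^1$ and $u^2$. For $u^0$, we must show that items of total size at most 1 have total weight $w$ at most 1.4661.

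Call an item *minor* if its size is at most $1/3$. Let $R(s)$ be the supremum of the weight of a set of minor items with total size less than $s$. By (2),
$$
R(s)\le\tfrac43s,\qquad R(1/i)\le(i+1)/i^2.
$$
We need three sharper bounds. For the first two, distinguish whether some item exceeds $1/7$, and note that $\frac5{32}-\frac17<\frac1{74}$. For the third, distinguish whether some item exceeds $1/4$. This gives
$$
\begin{aligned}
R(\tfrac16)&\le\max\{\tfrac16+R(\tfrac1{42}),\ \tfrac87\cdot\tfrac16\}\le0.1911,\\
R(\tfrac5{32})&\le\max\{\tfrac16+R(\tfrac1{74}),\ \tfrac87\cdot\tfrac5{32}\}\le0.1804,\\
R(\tfrac12)&\le\max\{\tfrac13+R(\tfrac14),\ \tfrac54\cdot\tfrac12\}\le0.6459.
\end{aligned}
$$

*Case 1. No item has an $A$-type.* If $b\le2$ items have a $B$-type, the total weight is at most $\frac b2+\frac43(1-\frac b3)\le\frac{13}9<1.4661$.

*Case 2. One item has an $A$-type.* Then at most one item has a $B$-type. The pairs $A_2B_3$, $A_3B_2$ and $A_3B_3$ do not fit together. The table lists all remaining possibilities.

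| items larger than $1/3$ | their weight | weight of minor items | total at most |
|---|---|---|---|
| $A_1$ | 0.82 | $R(1/2)\le0.6459$ | 1.4659 |
| $A_1B_1$ | 1.275 | $R(1/6)\le0.1911$ | 1.4661 |
| $A_1B_2$ | 1.285 | $R(5/32)\le0.1804$ | 1.4654 |
| $A_1B_3$ | 1.32 | $R(1/8)\le0.1407$ | 1.4607 |
| $A_2$ | 0.96 | $R(3/8)\le0.5$ | 1.46 |
| $A_2B_1$ | 1.415 | $R(1/24)\le0.0435$ | 1.4585 |
| $A_2B_2$ | 1.425 | $R(1/32)\le0.0323$ | 1.4573 |
| $A_3$ | 1 | $R(11/32)\le0.4584$ | 1.4584 |
| $A_3B_1$ | 1.455 | $R(1/96)\le0.0106$ | 1.4656 |

Every total is at most 1.4661. □

*Proof of Theorem 1.* Write $M=M(X)$. At any slot, at most $M$ items of $A$-type and at most $2M$ items of $B$-type are alive. By Lemma 1(a), Step 1 therefore needs at most $0.04M+O(1)$ split bins of kind 1 and $0.14M+O(1)$ of kind 2.

The shares of $A_1,A_2,B_1,B_2$ left after Step 1 are $0.82$, $0.96$, $0.91$ and $0.93$. Multiplying these shares by $f$ gives exactly $w$. Hence
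$$
f_Z(t)\le w_X(t)+O(1)\le1.4661M+O(1).
$$
By Lemma 6, the total number of bins is at most
$$
\bigl(0.18+1.4661(1+\delta)^3\bigr)M+O(1)\le1.6466M+O(1).
$$
Each step takes polynomial time. Finally, $M(J)\le OPT$ follows from Lemma 7 and (1). □

**Remark.** The proof of (1) looks at one slot at a time. So Theorem 1 holds even against an optimum that may repack all items between any two slots.

## 5 The ratio 3/2 for Round-UFP

This section concerns Round-UFP only. We treat large and small values of $OPT$ by different algorithms. Since $OPT=1$ exactly when $L(J)\le1$, we assume $OPT\ge2$.

### 5.1 Large optimum

We fill about $OPT/2$ bins greedily, so that all the quantities $u^i_X(t)$ shrink together. TSEG packs the rest.

**Greedy phase followed by TSEG.** Let $\epsilon=10^{-5}$. Run the following for each $m=2,\dots,n$, and return the best packing.

1. Set $\beta=1-(1-\epsilon)/m$, $s=\lceil m/2\rceil$ and $X_0=J$. Set $\phi_{i,t}=1$ for each $i\in\{0,1,2\}$ and each slot $t$.

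2. For $r=1,\dots,s$, give each $j\in X_{r-1}$ the profit
$$
p_j=\sum_{i=0}^2\sum_{t\in I_j}\phi_{i,t}\,u^i(h_j).
$$
Fill a new bin with the set $Y_r$ found by Lemma 3, and put $X_r=X_{r-1}\setminus Y_r$. Then multiply each $\phi_{i,t}$ by $1+z^r_{i,t}$, where
$$
z^r_{i,t}=\epsilon\left(\frac{u^i_{X_r}(t)}{\beta^r}-\frac{u^i_{X_{r-1}}(t)}{\beta^{r-1}}\right).
$$

3. Pack $X_s$ by TSEG.

**Theorem 2.** *This algorithm runs in polynomial time and uses at most $1.499\,OPT+O(\log n)$ bins.*

*Proof.* We can write
$$
z^r_{i,t}=\epsilon\beta^{-r}\bigl((1-\beta)\,u^i_{X_{r-1}}(t)-u^i_{Y_r}(t)\bigr). \tag{3}
$$
We have $\beta^r\ge(1-1/m)^m\ge1/4$, and $u^i_{Y_r}(t)\le1$ by Lemma 7. Thus $z^r_{i,t}\ge-4\epsilon$, and all multipliers stay positive. Each multiplier is a product of at most $n$ rationals of polynomial length. So the running time is polynomial.

Consider the run with $m=OPT$. By (1), $(1-\beta)u^i_{X_{r-1}}(t)\le1$, and hence $|z^r_{i,t}|\le4\epsilon$.

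Write $p(Y)$ for the total profit of a set $Y$ in iteration $r$. The set $X_{r-1}$ fits into $m$ bins, and one of them has profit at least $p(X_{r-1})/m$. Therefore $p(Y_r)\ge(1-\beta)\,p(X_{r-1})$. By (3), the multipliers before the update satisfy
$$
\sum_{i,t}\phi_{i,t}\,z^r_{i,t}=\epsilon\beta^{-r}\bigl((1-\beta)\,p(X_{r-1})-p(Y_r)\bigr)\le0.
$$
So their sum never increases, and each final multiplier is at most $3N$.

Now use $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. The sum of $z^r_{i,t}$ over $r$ telescopes, which gives
$$
\ln(3N)\ge\epsilon\bigl(\beta^{-s}u^i_{X_s}(t)-u^i_J(t)\bigr)-16\epsilon^2s
$$
for all $i$ and $t$. Since $u^i_J(t)\le m$, $s\le m$ and $\beta^s\le e^{-(1-\epsilon)/2}$, we obtain
$$
M(X_s)\le e^{-(1-\epsilon)/2}(1+16\epsilon)\,m+O(\log n)\le0.6067\,m+O(\log n).
$$
By Theorem 1, the number of bins is at most
$$
\lceil m/2\rceil+1.6466\cdot0.6067\,m+O(\log n)\le1.499\,m+O(\log n).\qquad\square
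$$

### 5.2 Small optimum

Here we replace the tiny items by blocks of one common size and solve the new instance exactly.

**Packing with one extra bin.** Given an integer $m\ge L(J)$, set
$$
D=56m^2,\qquad \gamma=\frac1{56m},\qquad g=600D^7,\qquad b=\frac1{4g(m+1)},\qquad \tau=\frac b{4m+5}.
$$

1. Let $X$ be the set of items of size at most $\tau$. Apply Lemma 5 to $X$. This is allowed because $D\gamma=m$ and $\tau\le\gamma/D$.

2. Replace each bundle $Q$ by $\lceil a_Q/(b-\tau)\rceil$ new items, called *blocks*, each with interval $I_Q$ and size $b$. By Lemma 1(c), distribute the items of $Q$ among its blocks, with load at most $b$ in each.

3. Let $J'$ consist of $J\setminus X$ and all blocks. Decide exactly whether $J'$ fits into $m+1$ bins. If it does, output such a packing with each block replaced by its items.

**Theorem 3.** *The running time is $2^{m^{O(1)}}$ times a polynomial in the input length. If $OPT\le m$, the algorithm returns a packing into at most $m+1$ bins.*

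*Proof.* All sizes in $J'$ exceed $\tau$. So Step 3 can reject if more than $(m+1)/\tau=m^{O(1)}$ items are alive at some slot. Otherwise it uses dynamic programming over the slots. A state is a feasible assignment of the alive items to the $m+1$ bins, and states at consecutive slots must agree on their common items. There are $2^{m^{O(1)}}$ states per slot.

It remains to show that $J'$ fits into $m+1$ bins when $J$ fits into $m$. Fix such a packing of $J$. Let $Y_r$ be the part of $X$ in bin $r$, and take the numbers $a_{Q,r}$ from Lemma 5(b). In bin $r$, replace $Y_r$ by $\lfloor a_{Q,r}/b\rfloor$ blocks of each bundle $Q$. The load of this bin is now at most $1+7\gamma$.

The unused blocks of $Q$ have total size at most
$$
b\Bigl(\frac{a_Q}{b-\tau}+1\Bigr)-(a_Q-mb)=\frac{a_Q}{4(m+1)}+\frac1{4g}.
$$
At any slot there are at most $g$ bundles, of total capacity at most $m+7\gamma\le m+1$. So all unused blocks together have load at most $1/2$. Put them into bin $m+1$.

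Finally, for each $r\le m$, apply Lemma 4 with parameter $7\gamma$ to the blocks in bin $r$. Move the resulting set $S$ to bin $m+1$. At each slot, bin $r$ has either lost load at least $7\gamma$ or lost all its blocks. In both cases its load is at most 1. The moved blocks add at most $28\gamma m=1/2$ to the load of bin $m+1$. □

### 5.3 The absolute ratios

**Theorem 4.** *Round-UFP with uniform capacities has*

*(a) a polynomial-time algorithm with absolute ratio $1.647$;*

*(b) a quasi-polynomial-time algorithm with absolute ratio $3/2$.*

*No quasi-polynomial-time algorithm has absolute ratio below $3/2$, unless every problem in NP can be solved in quasi-polynomial time.*

*Proof.* Given a threshold $m_0$, run the algorithm of Theorem 3 for all integers $m$ with $L(J)\le m\le m_0$. If $OPT\le m_0$, this finds a packing into at most $OPT+1\le\frac32OPT$ bins.

For (a), also run TSEG, which uses at most $1.6466\,OPT+c$ bins for some constant $c$. Take $m_0=2500c$ and return the best packing. If $OPT>m_0$, then TSEG uses at most $1.647\,OPT$ bins.

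For (b), run the algorithm of Theorem 2 in place of TSEG. It uses at most $1.499\,OPT+c'\log n$ bins for some constant $c'$. Take $m_0=1000c'\log n$. If $OPT>m_0$, this bound is at most $\frac32OPT$. The total time is $2^{(\log n)^{O(1)}}$ times a polynomial in the input length.

For the lower bound, the case of a single slot is classical bin packing. A ratio below $3/2$ would decide whether two bins suffice, and thus solve the NP-complete problem Partition. □

## 6 Conclusions

Harmonic segments reduce temporal bin packing to interval coloring and break the threshold of two for both Round-UFP and Round-SAP. With a greedy first phase and an algorithm for small optima, they give the best possible absolute ratio $3/2$ for Round-UFP in quasi-polynomial time.

Whether $3/2$ can always be achieved in polynomial time remains open. By Theorems 2 and 3, the only missing instances are those whose optimum lies between a small fixed power of $\log n$ and $O(\log n)$. The best asymptotic ratios of the two problems are also unknown.

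## Appendix

**Proof of Lemma 4.** Start with $S=X$, and examine the items in nondecreasing order of interval length. Call a slot *low* if currently $\ell_S(t)\le2\gamma$. Delete the examined item from $S$ if and only if its interval contains no low slot. A low slot stays low.

After a deletion, every slot of the deleted item still has load more than $\gamma$. Applying this to the last deletion that affects a slot proves (b).

A kept item contains a slot that was low when the item was examined. Any item whose interval strictly contains this item's interval is examined later and contains the same slot. It is therefore kept as well, which proves (c).

At the end, every item of $S$ contains a low slot. If $t$ is low, then $\ell_S(t)\le2\gamma$. Otherwise every item of $S$ alive at $t$ contains the nearest low slot to the left of $t$ or the nearest one to the right. So $\ell_S(t)\le4\gamma$, which proves (a). □

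**Proof of Lemma 5.** Put $\zeta=\gamma/D$. We describe a way of cutting time, use it to build a hierarchy of cells, and then form two kinds of bundles.

***Cutting.*** A *boundary* is a pair of consecutive slots. It is *inside* an interval if the interval contains both slots. For a set $Z$ of items, the *$Z$-weight* of a boundary is the total size of the items of $Z$ that are alive at exactly one of its two slots.

To *cut an interval for $Z$*, scan the boundaries inside it from left to right and add up their $Z$-weights. Whenever the sum exceeds $\zeta$, cut at the current boundary and reset the sum. The resulting pieces have two properties.

- **(P1)** The items of $Z$ that meet a given piece without containing it have total size at most $\zeta$. Indeed, each of them contributes to a boundary inside the piece.
- **(P2)** If the boundaries inside a subinterval have total $Z$-weight $\omega$, then it meets at most $2+\omega/\zeta$ pieces. Indeed, each piece that it meets, other than the first and last, accounts for weight more than $\zeta$ together with its right boundary.

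***Levels.*** Let $X_1=X$, and let the whole time axis be the only *cell* of level 0. We maintain that each item of $X_i$ lies within one cell of level $i-1$. For $i=1,\dots,D$, do the following.

1. Obtain $S_i\subseteq X_i$ from Lemma 4 with parameter $\gamma$.
2. Cut every cell of level $i-1$ for $S_i$. The pieces are the cells of level $i$.
3. Let $F_i$ consist of the items of $X_i\setminus S_i$ that meet at least two cells of level $i$. Put $X_{i+1}=X_i\setminus(S_i\cup F_i)$.

By Lemma 4(b), $L(X_{i+1})\le\max\{0,L(X_i)-\gamma\}$. Thus $X_{D+1}$ is empty, and the sets $S_i$ and $F_i$ partition $X$.

We claim that each $j\in F_i$ meets at most $10D$ cells of level $i$. Consider an item of $S_i$ that contributes to a boundary inside $I_j$. Its interval differs from $I_j$, and by Lemma 4(c) it is not strictly contained in $I_j$. So it extends beyond $I_j$. It is therefore alive at the first or last slot of $I_j$, and it contributes to only one boundary inside $I_j$. By Lemma 4(a), the total $S_i$-weight inside $I_j$ is at most $8\gamma$. By (P2), $j$ meets at most $2+8D\le10D$ cells.

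***Bundles for $F_i$.*** Cut the whole time axis for $F_i$. For $j\in F_i$, let $I_j^+$ be the union of the pieces that meet $I_j$. Items of $F_i$ with the same $I_j^+$ form one bundle. Its interval is $I_j^+$, and its capacity is their total size.

To count these bundles, fix $j\in F_i$. Every item of $F_i$ that meets $I_j$ crosses an end of one of the level-$i$ cells met by $j$. There are at most $11D$ such ends, and each is crossed by total size at most $D\gamma$. An item contributes to at most two boundaries, so the $F_i$-weight inside $I_j$ is at most $22D^2\gamma$.

By (P2), $I_j^+$ consists of at most $2+22D^3\le24D^3$ pieces. A bundle is determined by its first and last piece. Hence a slot meets at most $576D^6$ bundles for $F_i$.

***Bundles for $S_i$.*** Every cell $C$ gets a bundle with interval $C$. The cell of level 0 has capacity $6\gamma$. A cell of level $i\ge1$ has capacity $\sigma(C)$, defined as the total size of the items of $S_i$ whose intervals contain $C$.

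For $i=1,\dots,D$ in turn, we put $S_i$ into the cell bundles of levels less than $i$. Fix a cell $C$ of level $i-1$. Let $C_0\supseteq\dots\supseteq C_{i-1}=C$ be the cells of levels $0,\dots,i-1$ that contain it. Let $c_l\ge0$ be the capacity of the bundle of $C_l$ minus its current maximum load on $C$.

The items that are already in cell bundles and meet $C$ belong to $S_1,\dots,S_{i-1}$. By (P1), those in $S_l$ have total size at most $\sigma(C_l)+\zeta$. Therefore
$$
\sum_{l=0}^{i-1}c_l\ \ge\ 6\gamma+\sum_{l=1}^{i-1}\sigma(C_l)-\sum_{l=1}^{i-1}\bigl(\sigma(C_l)+\zeta\bigr)\ \ge\ 5\gamma.
$$
It follows that $\sum_l(c_l-\zeta)\ge4\gamma\ge L(S_i)$. All sizes are at most $\zeta$, so Lemma 1(c) distributes the items of $S_i$ that lie in $C$ among these bundles. Different cells of level $i-1$ are disjoint, so their assignments do not interfere.

***Verification.*** A slot meets at most $576D^7+D+1\le600D^7$ bundles in total. This proves (a).

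For (b), fix a partition $Y_1,\dots,Y_m$ and split the capacities as follows.

- If $Q$ is a bundle for $F_i$, let $a_{Q,r}$ be the total size of its items in $Y_r$.
- If $Q$ belongs to a cell $C$ of level $i\ge1$, let $a_{Q,r}$ be the total size of the items of $S_i\cap Y_r$ whose intervals contain $C$.
- Give the capacity $6\gamma$ of level 0 to $r=1$.

Fix $r$ and $t$. By (P1), the items $j\in F_i$ with $t\in I_j^+\setminus I_j$ have total size at most $\zeta$. So the bundles for $F_i$ contribute at most $\ell_{F_i\cap Y_r}(t)+\zeta$. The level-$i$ cell that contains $t$ contributes at most $\ell_{S_i\cap Y_r}(t)$. Summing over all levels gives at most
$$
\ell_{Y_r}(t)+D\zeta+6\gamma=\ell_{Y_r}(t)+7\gamma.
$$
There are at most $|X|+DN+1$ bundles, and every step of the construction takes polynomial time. □
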